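\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf 1}
\newcommand{\Lo}{\psi(-L_{|D})}
\newcommand{\GP}{G_D^\psi}
\newcommand{\PP}{P_D^\psi}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\frac{dt}{t}}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact boundary regularity for spectral non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regularity up to the boundary of solutions to $\Lo u=f$ in a bounded $C^{1,1}$ open set $D\subset\R^d$. Here $L=-\phi(-\Delta)$, and $\phi,\psi$ are complete Bernstein functions with weak scaling at infinity. We obtain explicit moduli of continuity for $u$ and for $u/V(\delta)$, where $V$ is the renewal function and $\delta$ is the distance to the boundary. Whenever these moduli have order less than one, as they always do for bounded $f$, they are optimal in every domain. This settles a problem raised by Bio\v ci\'c and Wagner, which was open even for the interpolated fractional Laplacian. The results include the operators for which the boundary Harnack principle is false. The main step concerns $L$ itself: if $h\ge0$ is $L$-harmonic and vanishes on a part of the boundary, then $h/V(\delta)$ is H\"older continuous there with every exponent below one. We prove this by translating the domain, without any homogeneity of the symbol.
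\end{abstract}

\section{Introduction}

This article gives the exact regularity up to the boundary of solutions to the non-local Dirichlet problem
\begin{equation}\label{eq:problem}
\Lo u=f\quad\text{in }D,\qquad \frac{u}{\PP\sigma}=\zeta\quad\text{on }\partial D,
\end{equation}
in a bounded $C^{1,1}$ open set $D\subset\R^d$, $d\ge2$. The operator $L_{|D}$ generates a subordinate Brownian motion with exponent $\phi$, killed when it leaves $D$. The function $\psi$ is applied to $-L_{|D}$ by the spectral calculus, and $\PP\sigma$ is the Poisson potential of the surface measure $\sigma$. The model case is the interpolated fractional Laplacian, for which $\phi(\lambda)=\lambda^{\beta/2}$ and $\psi(\lambda)=\lambda^{\alpha/2}$ with $\alpha,\beta\in(0,2)$.

Fine boundary regularity is a statement about the quotient $u/V(\delta)$, where $\delta$ is the distance to $\partial D$ and $V$ is the renewal function. The usual route to it is the boundary Harnack principle. For \eqref{eq:problem} this route is closed: Kim, Song and Vondra\v cek \cite{KSV20} showed that the principle is false when $\psi(\lambda)=\lambda^{\alpha/2}$ with $\alpha\le1$. Bio\v ci\'c and Wagner \cite{BW} built the linear and semilinear theory of \eqref{eq:problem}. In their introduction they point to exact boundary regularity as an open problem, already in the model case. We solve it for their whole class of operators.

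\subsection*{State-of-the-art}

For $\Lo$, the size of solutions is well understood. Two-sided bounds for the Green function and the heat kernel are in \cite{KSV20,CKSV}. Sharp bounds for Green and Poisson potentials are in \cite{AGV,BW}. Bonforte, Figalli and V\'azquez \cite{BFV} found the boundary decay of solutions to semilinear equations and studied their H\"older regularity. The existence and continuity of the Poisson kernel is proved in \cite{BW}. We know of no earlier result giving the modulus of continuity of $u/V(\delta)$ when both $\phi$ and $\psi$ are non-linear.

The two extreme fractional cases are classical. For the restricted fractional Laplacian see Ros-Oton and Serra \cite{RS14,RS16}, Grubb \cite{Gr15}, and Abatangelo and Ros-Oton \cite{AR}. For the spectral fractional Laplacian see Caffarelli and Stinga \cite{CS} and Grubb \cite{G16}. The fine estimates in these papers use the homogeneity of the symbol, its pseudodifferential structure, or a local extension problem. When $\phi$ is a power, our result for bounded $f$ could also be reached from the theory of the restricted operator by interpolation.

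For general $\phi$ and $\psi(\lambda)=\lambda$, Kim, Kim, Lee and Lee \cite{KKLL} proved that $u/V(\delta)\in C^{\eps}(\overline D)$ for bounded $f$, with some unspecified $\eps>0$. We use their theorem and upgrade it to the optimal one. Recent work on the boundary regularity of restricted operators treats general elliptic operators of order $2s$ \cite{GR}, the tempered fractional Laplacian \cite{ZC}, and the fractional-logarithmic Laplacian \cite{CCH}.

Our argument borrows two known ideas. One is to use $V(\delta)$ as an approximate solution \cite{KSV12,BGR,KKLL}; derivative bounds for the error are used in the homogeneous case in \cite{AR}. The other is that differentiating a solution produces a singular boundary datum. For the fractional Laplacian this is expressed by Hadamard-type formulas, see \cite{DFW,DS}.

\subsection*{Main results}

Put $\Psi(t)=1/\psi(V(t)^{-2})$ and $N=\operatorname{diam}D$.

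\smallskip\noindent\textbf{Bounded data:} Let $f$ be bounded and $\zeta=0$. Then $u$ and $u/V(\delta)$ have the moduli of continuity
\begin{equation}\label{eq:T}
T(r)=\int_0^N\Psi(t)\Big(1\wedge\frac{V(r)}{V(t)}\Big)\dt
\qquad\text{and}\qquad
\int_0^r\frac{\Psi(t)}{V(t)}\dt,
\end{equation}
respectively. If the second integral diverges, then $u/V(\delta)$ is unbounded for $f=1$. Both moduli are optimal for every $\phi$, $\psi$ and $D$ (Theorems \ref{t:global} and \ref{t:sharp}). For $\psi(\lambda)=\lambda$, the optimal form of the theorem of \cite{KKLL} is thus $u/V(\delta)\in C^V(\overline D)$.

\smallskip\noindent\textbf{General data:} Theorems \ref{t:global} and \ref{t:local} also cover decaying data, measures and nonhomogeneous boundary data. For the interpolated fractional Laplacian put $s=\beta/2$ and $a=\alpha\beta/2$, and let $z\in\partial D$. The results read as follows.
\begin{center}
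\begin{tabular}{l|l}
Data & Regularity\\ \hline
$f$ bounded, $\zeta=0$ & $u\in C^{\min(a,s)}(\overline D)$\\
$|f|\le\delta^\theta$, $0\le\theta\le s$, $a+\theta>s$, $\zeta=0$ & $u/\delta^s\in C^{a+\theta-s}(\overline D)$\\
$f,\zeta$ admissible measures vanishing near $z$ & $u/\delta^s\in C^{a}$ near $z$\\
$f$ a finite measure vanishing near $z$, $\zeta=0$ & $u/\delta^s\in C^{s+\min(a,s)}$ near $z$
\end{tabular}
\end{center}
For $\alpha=1$, the moduli in the first and last rows carry a factor $\log(1/r)$. An exponent which is at least $1$ must be replaced by an arbitrary number below $1$. Every exponent below $1$ in the table is optimal in every $D$.

\smallskip\noindent\textbf{Harmonic functions:} All of this rests on Theorem \ref{t:harm}: for non-negative $L$-harmonic functions $h$, the quotient $h/V(\delta)$ satisfies a scale invariant H\"older estimate with every exponent below one. The boundary Harnack principle for $\Lo$ is replaced by a regularity estimate for its Green function (Theorem \ref{t:kernel}). For the interpolated fractional Laplacian with $\alpha\le1$, where the principle fails, we show that $u/\delta^s$ is still H\"older continuous for every bounded local solution of $\Lo u=0$ (Corollary \ref{c:harm}).

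\paragraph*{Organization of the article and notation.}
Section \ref{s:prelim} collects known facts and two auxiliary lemmas. Section \ref{s:harm} treats $L$-harmonic functions, and Section \ref{s:kernel} the Green and Poisson kernels of $\Lo$. Section \ref{s:linear} contains the regularity theorems and their optimality. Section \ref{s:frac} gives applications to the model case. The auxiliary lemmas are proved in the Appendix.

\smallskip\noindent\textbf{Notation:} Functions on $D$ are extended by zero, and $\la\cdot,\cdot\ra$ is the pairing in $L^2(D)$. The inner unit normal at $z\in\partial D$ is $n(z)$. We write
\[
V_x=V(\delta(x)),\qquad \wt u=u/V(\delta).
\]
Constants in $\lesssim$ and $\asymp$ depend on $D,\phi,\psi$ and on the exponent $\gamma$ fixed below, unless stated otherwise. We say that $\omega>0$ has \emph{order less than one} if $\omega(t)/\omega(r)\le C(t/r)^{\gamma'}$ for $0<r\le t\le N$ and some $\gamma'<1$.

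\section{Preliminaries}\label{s:prelim}

Let $X$ be the subordinate Brownian motion with characteristic exponent $\phi(|\xi|^2)$. As in \cite{BW}, we assume:

\smallskip\noindent\textbf{(A1)} $\phi$ is a complete Bernstein function, and there are $C\ge1$ and $0<\underline s\le\overline s<1$ such that $C^{-1}\lambda^{\underline s}\le\phi(\lambda t)/\phi(t)\le C\lambda^{\overline s}$ for $\lambda,t\ge1$.

\smallskip\noindent The function $\psi$ either satisfies (A1), with its own constants, or is the identity.

The renewal function $V$ of $X$ is a Bernstein function with $V(0)=0$, see \cite{KSV12}. Hence it is increasing, concave and subadditive, and $|V^{(k)}(t)|\le k!\,V(t)/t^k$. On bounded intervals $V(t)^2\asymp1/\phi(t^{-2})$, so
\begin{equation}\label{eq:scaling}
(t/r)^{\underline s}\lesssim V(t)/V(r)\lesssim(t/r)^{\overline s},\qquad r\le t.
\end{equation}
Integrals of powers of $t$ and $V(t)$ will be estimated by \eqref{eq:scaling} without comment. The function $\Psi$ is increasing and $\Psi/V^2$ is non-increasing. Moreover $\Psi(\eps r)\lesssim\eps^c\Psi(r)$ for $\eps\le1$, $r\le N$ and some $c>0$.

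We fix an arbitrary $\gamma\in(\overline s,1)$ and put
\[
k_r(t)=1\wedge(r/t)^\gamma,\qquad \omega^\sharp(r)=\int_0^Nk_r(t)\,\omega(t)\dt .
\]
If $\omega$ has order less than one and $\gamma$ is close enough to $1$, then $\omega^\sharp(r)\asymp\int_0^r\omega(t)\,dt/t$. For $\omega=\Psi/V$ this holds for every admissible $\gamma$, because $\Psi/V^2$ is non-increasing.

\subsection*{Transition kernels}

The generator of $X$ is $Lu(x)=\mathrm{P.V.}\int(u(y)-u(x))j(|x-y|)\,dy$. We have
\begin{equation}\label{eq:j}
j(t)\asymp t^{-d}V(t)^{-2}\ \text{ on bounded intervals},\qquad |j'(t)|\lesssim \frac{j(t)}{t\wedge1}\ \text{ for }t>0.
\end{equation}
The second bound holds because $-j'(t)/t$ is non-increasing and $j(t-\frac12(t\wedge1))\lesssim j(t)$. Taylor's formula gives
\begin{equation}\label{eq:Lsmooth}
\|L\varphi\|_\infty\lesssim V(t)^{-2}\big(\|\varphi\|_\infty+t^2\|D^2\varphi\|_\infty\big),\qquad 0<t\le N.
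\end{equation}
With $R=|x-y|$, the heat kernel of the killed process satisfies
\begin{equation}\label{eq:heat}
\frac{p_D(t,x,y)}{V_xV_y}\asymp\frac{1}{(V_x+\sqrt t)(V_y+\sqrt t)}\Big(V^{-1}(\sqrt t)^{-d}\wedge\frac{t}{R^dV(R)^2}\Big),\qquad t\le V(N)^2.
\end{equation}
For larger $t$, the left side is comparable to $e^{-\lambda_1t}$, where $\lambda_1>0$ is the first eigenvalue. See \cite{CKS} and \cite[Section 2]{BW}.

\subsection*{Green functions}

For $\lambda\ge0$ let $G_\lambda(x,y)=\int_0^\infty e^{-\lambda t}p_D(t,x,y)\,dt$, so that $G_0=G_D$ is the Green function of $L$ in $D$. Put $\Gamma_\lambda(x,y)=G_\lambda(x,y)/(V_xV_y)$. Define $\ell=\ell_\lambda\in(0,N]$ and $\kappa=\kappa_\lambda$ by
\[
\kappa=V(\ell),\qquad \kappa^{-2}=\lambda+V(N)^{-2}.
\]

\begin{lem}\label{l:res}
Let $R=|x-y|$ and $b=R\wedge\ell$. Uniformly in $\lambda\ge0$,
\[
\Gamma_\lambda(x,y)\asymp Q_\lambda(x,y):=\frac{V(b)^4}{R^dV(R)^2\,(V_x+V(b))(V_y+V(b))}.
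\]
\end{lem}

Since $\psi$ is an unbounded complete Bernstein function, there is a measure $m$ on $[0,\infty)$ such that $1/\psi(\xi)=\int(\xi+\lambda)^{-1}m(d\lambda)$, see \cite[Chapter 7]{SSV}. Thus the Green function of $\Lo$ is
\[
\GP(x,y)=\int G_\lambda(x,y)\,m(d\lambda).
\]
Clearly $m([0,\xi])\le2\xi/\psi(\xi)$, and therefore
\begin{equation}\label{eq:count}
m\{\ell>t\}\le 2\,\Psi(t)/V(t)^2 .
\end{equation}
By Tonelli's theorem, for every $\omega\ge0$,
\begin{equation}\label{eq:fubini}
\int\Big(\int_0^{\ell}\omega(t)\dt\Big)m(d\lambda)\le2\int_0^N\omega(t)\frac{\Psi(t)}{V(t)^2}\dt .
\end{equation}
The choices $\omega=V^2\1_{(0,r)}$ and $\omega=V\cdot(V\wedge V(r))$ give
\begin{equation}\label{eq:moments}
\int_{\{\ell\le r\}}\kappa^2\,m(d\lambda)\lesssim\Psi(r),\qquad \int\kappa\,(\kappa\wedge V(r))\,m(d\lambda)\lesssim T(r).
\end{equation}

Put $\Gamma^\psi(x,y)=\GP(x,y)/(V_xV_y)$. By \cite[Theorem 6.4]{KSV20} and \cite[Theorem 4.2]{BW},
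\begin{equation}\label{eq:Gpsi}
\Gamma^\psi(x,y)\asymp\frac{\Psi(R)}{R^d(V_x+V(R))(V_y+V(R))},\qquad \GP\1\asymp T(\delta).
\end{equation}
When $\psi$ is the identity, both estimates follow from Lemma \ref{l:res}. The Poisson kernel is $\PP(x,w)=V_x\lim_{y\to w}\Gamma^\psi(x,y)$ for $w\in\partial D$, see \cite[Proposition 5.1]{BW}. Signed measures $\mu$ on $D$ and $\zeta$ on $\partial D$ are \emph{admissible} if
\[
\|(\mu,\zeta)\|:=\int_DV(\delta)\,d|\mu|+|\zeta|(\partial D)<\infty .
\]
In this case the weak-dual solution of \eqref{eq:problem} with $f=\mu$ is $u=\GP\mu+\PP\zeta$, see \cite[Corollary 7.3]{BW}.

\subsection*{Harmonic functions}

In this subsection and in Sections \ref{s:harm} and \ref{s:kernel}, harmonic means harmonic for $X$. We use the following known facts.

\begin{enumerate}[label=\textbf{(H\arabic*)},leftmargin=3.2em]
\item If $h\ge0$ is harmonic in $B(x,\rho)$ and $\rho\le N$, then $h$ is smooth and $Lh=0$ in this ball \cite{GK,Bio}. Moreover $|\nabla h(x)|\lesssim h(x)/\rho$, by \cite[Theorem 1.1]{KR}.
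\item Let $z\in\partial D$ and let $R$ be small. Suppose that $h\ge0$ vanishes outside $D$, is continuous in $B(z,R)$, and is harmonic in $D\cap B(z,R)$. Then $\wt h(x)\asymp\wt h(y)$ for $x,y\in D\cap B(z,R/2)$. This is the boundary Harnack principle for $X$ \cite{BKK,GK}, with a Green function as the second function.
\item There is $\eps_0\in(0,1)$ such that $\|\wt{G_DF}\|_{C^{\eps_0}(\overline D)}\lesssim\|F\|_\infty$ for $F\in C_b(D)$, by \cite[Theorem 1.2]{KKLL}.
\item The function $V(x_d^+)$ is harmonic in $\{x_d>0\}$, and $\int_{|y|>1}V(|y|)j(|y|)\,dy<\infty$, see \cite{KSV12}.
\item Write $\NN v(w)=\int j(|w-y|)v(y)\,dy$. Starting from $x\in D$, the exit position of $X$ from $D$ has the density $\NN[G_D(x,\cdot)]$ on the exterior of $D$ and does not charge $\partial D$. This is the Ikeda--Watanabe formula together with \cite{Sz}.
\end{enumerate}
Dynkin's formula on an exhaustion of $D$ shows that $u=G_D(-Lu)$ whenever $u\in C_0(D)\cap C^2(D)$ and $Lu$ is bounded in $D$.

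We also need a smooth version of $V(\delta)$.

\begin{lem}\label{l:barrier}
There is $\Phi\in C_0(D)\cap C^\infty(D)$ with the following properties. We have $|\wt\Phi-1|\lesssim\delta$, and $|\nabla\wt\Phi|\lesssim1$ near $\partial D$. The function $F_0=-L\Phi$ satisfies
\[
|F_0|\lesssim1,\qquad |\nabla F_0|\lesssim1/V(\delta)\qquad\text{in }D.
\]
In particular $\Phi=G_DF_0$.
\end{lem}

\section{Harmonic functions of $L$ at the boundary}\label{s:harm}

The operator $L$ commutes with translations, but $G_D$ does not. The first lemma bounds the defect by a boundary integral.

\begin{lem}\label{l:hadamard}
Let $F\in C_b(D)$ and $v=G_DF$. For $x\in D$ and a unit vector $e$,
\[
\limsup_{\tau\downarrow0}\frac1\tau\Big|v(x+\tau e)-G_D[F(\cdot+\tau e)](x)\Big|\lesssim V_x\int_{\partial D}\frac{|\wt v(\xi)|\,|e\cdot n(\xi)|}{|x-\xi|^d}\,\sigma(d\xi).
\]
\end{lem}

\begin{proof}
Put $D'=D-\tau e$, $f=F(\cdot+\tau e)$ and $v'=v(\cdot+\tau e)=G_{D'}f$. Let $B$ be a ball containing the closures of $D$ and $D'$. The strong Markov property at the exit time from $D'$, (H5) and symmetry give
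\[
v'=G_B\big(f-\1_{\R^d\setminus D'}\NN v'\big),\qquad G_B\big(\1_{\R^d\setminus D'}|\NN v'|\big)\le G_B|f| .
\]
Applying the strong Markov property at the exit time from $D$ to this potential, we obtain
\begin{equation}\label{eq:twolayers}
v'(x)-G_Df(x)=\int_{D'\setminus D}\NN[G_D(x,\cdot)](w)\,v'(w)\,dw-\int_{D\setminus D'}G_D(x,w)\,\NN v'(w)\,dw .
\end{equation}

Suppose that $g\in L^1(D)$ and that $|g|\le q\,V(\delta)$ near $\partial D$, where $q$ is continuous up to the boundary. For $w=\xi-tn(\xi)$ with $\xi\in\partial D$, we have $\delta(y)\le|y-w|$ and $t\le|y-w|$ for $y\in D$. The kernels $V(t)|y-w|^{-d}V(|y-w|)^{-1}\1_D(y)$ have bounded mass and concentrate at $\xi$ as $t\downarrow0$. Hence \eqref{eq:j} gives
\begin{equation}\label{eq:N}
V(t)\,|\NN g(\xi-tn(\xi))|\lesssim q(\xi)+o(1),\qquad t\downarrow0,
\end{equation}
uniformly in $\xi$. This applies to $g=v$ with $q=|\wt v|$, by (H3). It also applies to $g=G_D(x,\cdot)$ with $q=CV_x|x-\cdot|^{-d}$, by Lemma \ref{l:res}.

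In the first integral of \eqref{eq:twolayers} write $w=\xi-tn(\xi)$. In the second write $w+\tau e=\xi-tn(\xi)$. The signed distance to $\partial D$ is $C^{1,1}$ near $\partial D$. So in both cases
\[
0\le t\le \eps(\xi):=\tau|e\cdot n(\xi)|+C\tau^2,
\]
and the one of the two points $w$, $w+\tau e$ which lies in $D$ has $\delta\le\eps(\xi)$. By \eqref{eq:N}, each integral is at most
\[
C\int_{\partial D}\Big(\frac{V_x}{|x-\xi|^d}+o(1)\Big)\big(|\wt v(\xi)|+o(1)\big)\int_0^{\eps(\xi)}\frac{V(\eps(\xi))}{V(t)}\,dt\,\sigma(d\xi)
\]
in absolute value. The inner integral is $\lesssim\eps(\xi)$, and the claim follows.
\end{proof}

\begin{thm}\label{t:harm}
There is $c_0\in(0,1)$ with the following property. Let $x\in D$ and $0<R\le N$. Suppose that $h\ge0$ vanishes outside $D$, is continuous in $B(x,R)$, and is harmonic in $D\cap B(x,R)$. Then
\[
|\wt h(x)-\wt h(x')|\lesssim\Big(\frac{|x-x'|}{R}\Big)^\gamma\,\wt h(x),\qquad x'\in D,\ |x-x'|\le c_0R.
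\]
\end{thm}

\begin{proof}
If $\delta(x)\ge2c_0R$, the claim follows from (H1). Otherwise we move the centre to the boundary and replace $R$ by a small fixed multiple of itself. So let $z_0\in\partial D$, let $R$ be small, and write $B_k=B(z_0,kR)$. We assume that the hypotheses hold in $B_{40}$. By (H2) we may normalise $h$ so that $h\asymp V(\delta)$ in $D\cap B_{20}$. We shall prove
\begin{equation}\label{eq:grad}
|\nabla\wt h|\lesssim R^{-\gamma}\delta^{\gamma-1}\qquad\text{in }D\cap B_{1/2}.
\end{equation}
This implies the claim. Indeed, two points near $z_0$ at distance $r$ can be moved a distance $\asymp r$ in the direction $n(z_0)$ and then joined by a segment on which $\delta\gtrsim r$. We integrate \eqref{eq:grad} along this path.

\smallskip\textit{Step 1: localization.} Let $A=z_0+Rn(z_0)$. The mean exit time from $B(A,R/2)$, starting at $A$, is $\asymp V(R)^2$, see \cite{BGR}. The mean value property in this ball, (H5) and $h(A)\asymp V(R)$ give
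\begin{equation}\label{eq:tail}
\int_{\R^d\setminus B_7}h(w)\,j(|w-z_0|)\,dw\lesssim1/V(R).
\end{equation}
We also have $|h(y)-h(w)|\lesssim V(|y-w|)$ for $y,w\in B_{10}$. If the distance between the points is at least half of their distance to $D^c$, this follows from $h\lesssim V(\delta)$. Otherwise it follows from (H1) and the concavity of $V$.

Choose a smooth cut-off $\eta$ at scale $R$, equal to $1$ in $B_7$ and supported in $B_8$. Put $u=\eta h$ and $F=-Lu$ in $D$. For $y\in D\cap B_9$ we have $Lh(y)=0$, so
\[
-F(y)=h(y)L\eta(y)+\int(\eta(w)-\eta(y))(h(w)-h(y))\,j(|w-y|)\,dw .
\]
The first term is $O(1/V(R))$ by \eqref{eq:Lsmooth}. The integral over $B_{10}$ is $\lesssim R^{-1}\int_0^{19R}dt/V(t)\lesssim1/V(R)$, and the remaining part is bounded by \eqref{eq:tail}. Outside $B_9$ we have $|F|=\NN u\lesssim1/V(R)$. In $D\cap B_6$ we have $F=\NN[(1-\eta)h]$, which can be differentiated by \eqref{eq:j} and \eqref{eq:tail}. Thus
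\begin{equation}\label{eq:F}
u=G_DF,\qquad |F|\lesssim\frac1{V(R)}\ \text{ in }D,\qquad |\nabla F|\lesssim\frac1{RV(R)}\ \text{ in }D\cap B_6 .
\end{equation}
By (H3), $\wt u$ extends continuously to $\overline D$. By the normalisation, $0\le\wt u\lesssim1$.

\smallskip\textit{Step 2: a derivative estimate.} Let $z\in\partial D\cap B_3$, $0<t\le R$ and $x=z+tn(z)$. Let $g$ be a constant with $|g|\lesssim1$, and put $v=u-g\Phi=G_D(F-gF_0)$. We claim that for every unit vector $e$,
\begin{equation}\label{eq:deriv}
\frac{|\partial_ev(x)|}{V(t)}\lesssim\frac1R+\log\frac{2N}t+\int_{\partial D}\frac{|\wt u(\xi)-g|\,|e\cdot n(\xi)|}{(t+|\xi-z|)^d}\,\sigma(d\xi).
\end{equation}
Take a cut-off $\chi$ at scale $R$, equal to $1$ in $B_5$ and supported in $B_6$. Write $F-gF_0=F_1+F_2$, where $F_1=\chi F-gF_0$ and $F_2=(1-\chi)F$. Note that $|x-\xi|\asymp t+|\xi-z|$ on $\partial D$. By Lemma \ref{l:hadamard}, it remains to bound the upper limits as $\tau\downarrow0$ of
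\[
I_i=\tau^{-1}\big|G_D[F_i(\cdot+\tau e)-F_i](x)\big|,\qquad i=1,2.
\]

In $I_1$, the layer $\{\delta\le2\tau\}$ contributes $O(V(\tau))$, for fixed $x$ and $R$. Outside this layer we use \eqref{eq:F} and Lemma \ref{l:barrier}, and then Lemma \ref{l:res}:
\[
\limsup_{\tau\downarrow0} I_1\lesssim\frac{G_D\1_{B_7}(x)}{RV(R)}+G_D\Big[\frac1{V(\delta)}\Big](x)\lesssim V(t)\Big(\frac1R+\log\frac{2N}t\Big).
\]

In $I_2$ we move the translation to the Green function. The layer again contributes $O(V(\tau))$. For $y\notin B_5$ we have $|x-y|\gtrsim|y-z_0|\ge\delta(y)$. Hence (H1) and Lemma \ref{l:res} give $|\nabla_yG_D(x,y)|\lesssim V(t)V_y\,\delta(y)^{-1}|y-z_0|^{-d}$. The integral of $V(\delta)/\delta$ over $D\cap B(z_0,\rho)$ is $\lesssim\rho^{d-1}V(\rho)$. Summing over dyadic shells, we get
\[
\limsup_{\tau\downarrow0} I_2\lesssim\frac{V(t)}{V(R)}\int_R^{N}\frac{V(\rho)}{\rho^2}\,d\rho\lesssim\frac{V(t)}R .
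\]
This proves \eqref{eq:deriv}.

\smallskip\textit{Step 3: tangential directions.} Take $g=0$ and $e\perp n(z)$. Then $|e\cdot n(\xi)|\lesssim|\xi-z|$, so the integral in \eqref{eq:deriv} is $\lesssim\log(2N/t)$. Since $\nabla\delta(x)=n(z)$, we obtain
\begin{equation}\label{eq:tang}
|\partial_e\wt u(x)|\lesssim R^{-1}+\log(2N/t)\lesssim R^{-\gamma}t^{\gamma-1}.
\end{equation}

Now let $z\in\partial D\cap B_1$ and $\xi\in\partial D$, with $r=|\xi-z|\le R$. We integrate the first bound in \eqref{eq:tang} along the level set $\{\delta=t\}$, from $z+tn(z)$ to $\xi+tn(\xi)$. We pass from this level set to the boundary by (H3) and \eqref{eq:F}. The result is
\[
|\wt u(\xi)-\wt u(z)|\lesssim r\Big(\frac1R+\log\frac{2N}t\Big)+\frac{t^{\eps_0}}{V(R)} .
\]
The dependence on $t$ in the first term is only logarithmic, so we can take $t=r^{2/\eps_0}$. Since $V(R)\gtrsim R\ge r$, this gives
\begin{equation}\label{eq:trace}
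|\wt u(\xi)-\wt u(z)|\lesssim(|\xi-z|/R)^\gamma .
\end{equation}
For $|\xi-z|>R$ the same bound holds because $\wt u$ is bounded.

\smallskip\textit{Step 4: the normal direction.} Let $z\in\partial D\cap B_1$, and take $g=\wt u(z)$ and $e=n(z)$ in \eqref{eq:deriv}. By \eqref{eq:trace},
\[
|\partial_ev(z+te)|\lesssim V(t)R^{-\gamma}t^{\gamma-1},\qquad 0<t\le R .
\]
Integration from $0$ gives $|v(z+te)|\lesssim V(t)(t/R)^\gamma$. Since $V'(t)\le V(t)/t$, it follows that $|\partial_e\wt v(z+te)|\lesssim R^{-\gamma}t^{\gamma-1}$. Finally, $\wt h=\wt v+g\wt\Phi$ in $D\cap B_7$, and $\nabla\wt\Phi$ is bounded near $\partial D$. Together with \eqref{eq:tang}, this proves \eqref{eq:grad}.
\end{proof}

\section{Green and Poisson kernels}\label{s:kernel}

We first pass from harmonic functions to the resolvent, uniformly in $\lambda$.

\begin{prop}\label{p:res}
Let $\lambda\ge0$, $x,x',y\in D$ and $r=|x-x'|$. Then
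\[
|\Gamma_\lambda(x,y)-\Gamma_\lambda(x',y)|\lesssim E_\lambda(x,y)+E_\lambda(x',y),
\]
where, with $b=|x-y|\wedge\ell$,
\[
E_\lambda(x,y)=Q_\lambda(x,y)\Big(k_r(b)+\lambda\int_0^bk_r(t)V(t)^2\dt\Big).
\]
\end{prop}

\begin{proof}
If $r>c_0b/2$, then also $|x'-y|\wedge\ell\le b+r\lesssim r$. Both values of $k_r$ are then comparable to $1$, and Lemma \ref{l:res} gives the claim. So let $r\le c_0b/2$, and put $B=B(x,b/2)$. For $\lambda=0$, the claim is Theorem \ref{t:harm} applied to $G_D(\cdot,y)$ in $B$. The proposition is therefore proved for $\lambda=0$ and all points.

Since $V_w\le V_x+V(|x-w|)$, we have $Q_0(x,w)V_w^2\le V(|x-w|)^2|x-w|^{-d}$. Consequently, if $|f|\le V(\delta)\1_B$, then
\begin{equation}\label{eq:pot}
|\wt{G_Df}(x)|\lesssim V(b)^2,\qquad |\wt{G_Df}(x)-\wt{G_Df}(x')|\lesssim\int_0^bk_r(t)V(t)^2\dt .
\end{equation}

Let $\lambda>0$, $v=G_\lambda(\cdot,y)$ and $M=Q_\lambda(x,y)V_y$. By the subadditivity of $V$, the function $Q_\lambda(\cdot,y)$ is comparable to $Q_\lambda(x,y)$ in $D\cap B$. Hence $v\lesssim MV(\delta)$ there. By the resolvent identity,
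\[
h:=v+\lambda G_D[v\1_B]=G_D(\cdot,y)-\lambda G_D[v\1_{D\setminus B}].
\]
Thus $0\le h\le G_D(\cdot,y)$, and $h$ is harmonic in $D\cap B$. Since $\lambda V(b)^2\le1$, \eqref{eq:pot} gives $\wt h(x)\lesssim M$. Apply Theorem \ref{t:harm} to $h$ and \eqref{eq:pot} to $G_D[v\1_B]$, and divide by $V_y$.
\end{proof}

\begin{thm}\label{t:kernel}
Let $x,x',y\in D$, and suppose that $r=|x-x'|\le R:=|x-y|\wedge|x'-y|$. Then
\begin{align}
|\Gamma^\psi(x,y)-\Gamma^\psi(x',y)|&\lesssim\frac1{R^dV(R)^2}\int_0^Rk_r(t)\Psi(t)\dt,\label{eq:k1}\\
V_y\,|\Gamma^\psi(x,y)-\Gamma^\psi(x',y)|&\lesssim\frac1{R^dV(R)^2}\int_0^Rk_r(t)V(t)T(t)\dt.\label{eq:k2}
\end{align}
Estimate \eqref{eq:k1} also holds for $y\in\partial D$, with $\Gamma^\psi(x,y)=\PP(x,y)/V_x$.
\end{thm}

\begin{proof}
The bracket in the definition of $E_\lambda$ is $\lesssim V(b)^{-2}\int_0^bk_rV^2\,dt/t$. Both $|x-y|$ and $|x'-y|$ lie in $[R,2R]$. Since $V(b)\le\kappa$, Proposition \ref{p:res} gives
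\[
|\Gamma_\lambda(x,y)-\Gamma_\lambda(x',y)|\lesssim\frac1{R^dV(R)^2}\,\frac{\kappa}{V_y+\kappa}\int_0^{R\wedge\ell}k_r(t)V(t)^2\dt .
\]
We integrate this against $m$. For \eqref{eq:k1}, bound $\kappa/(V_y+\kappa)$ by $1$ and use \eqref{eq:fubini}. For \eqref{eq:k2}, bound $V_y\kappa/(V_y+\kappa)$ by $\kappa$. Then use Tonelli's theorem and the inequality
\[
V(t)\int_{\{\ell>t\}}\kappa\,m(d\lambda)\lesssim T(t),
\]
which follows from \eqref{eq:moments}. The last assertion follows by letting $y$ tend to the boundary.
\end{proof}

\section{Linear Dirichlet problem for $\Lo$}\label{s:linear}

Throughout this section, $U:(0,\infty)\to(0,\infty)$ is a non-decreasing function such that $U/V$ is non-increasing. Examples are $U=V^p$ with $0\le p\le1$. We put
\[
\omega_U=U\Psi/V .
\]

\begin{thm}\label{t:global}
Let $f$ be bounded and $u=\GP f$.
\begin{enumerate}[label=(\alph*)]
\item If $|f|\le1$, then $|u(x)-u(x')|\lesssim T(|x-x'|)$ for $x,x'\in\overline D$.
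\item Suppose that $\int_0^N\omega_U\,dt/t<\infty$ and $|f|\le U(\delta)$. Then $\wt u$ extends continuously to $\overline D$, and
\[
|\wt u|\lesssim\omega_U^\sharp(N),\qquad |\wt u(x)-\wt u(x')|\lesssim\omega_U^\sharp(|x-x'|).
\]
\item Suppose that $\int_0^N\omega_U\,dt/t<\infty$, and that $|f(y)-f_0|\le U(|y-z|)$ for some $z\in\partial D$ and $f_0\in\R$. Then there is $g\in\R$ such that, for $x=z+tn(z)$ and small $t$,
\[
\big|u(x)-f_0\,\GP\1(x)-g\,V(t)\big|\lesssim V(t)\,\omega_U^\sharp(t).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $r=|x-x'|$ and $S=\int_0^\ell k_rV^2\,dt/t$. Write $R=|x-y|$ and $b=R\wedge\ell$. Since $k_r(\ell)\lesssim\kappa^{-2}S$ and $\lambda\le\kappa^{-2}$,
\begin{equation}\label{eq:E}
E_\lambda(x,y)\lesssim Q_\lambda(x,y)\big(k_r(R)\1_{\{R<\ell\}}+\kappa^{-2}S\big).
\end{equation}

(b) We use only that $|f(y)|\le U(\delta(x)+|x-y|)$, and the same bound with $x'$ in place of $x$. By the assumptions on $U$,
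\[
|f(y)|\le U(R)\frac{V_x+V(R)}{V(R)}\le U(R)\frac{V_x+V(b)}{V(b)},
\qquad\text{so}\qquad
Q_\lambda(x,y)V_y|f(y)|\le\frac{V(b)^3U(R)}{R^dV(R)^2}.
\]
Integration in $y$ gives
\begin{equation}\label{eq:size}
\int_DQ_\lambda(x,y)V_y|f(y)|\,dy\lesssim\int_0^\ell VU\dt+\kappa^3\int_\ell^N\frac U{V^2}\dt\lesssim\kappa U(\ell).
\end{equation}
Hence $|\wt{G_\lambda f}|\lesssim\kappa U(\ell)\lesssim\int_0^\ell VU\,dt/t$. By Proposition \ref{p:res} and \eqref{eq:E},
\[
|\wt{G_\lambda f}(x)-\wt{G_\lambda f}(x')|\lesssim\int_0^\ell k_rVU\dt+\frac{U(\ell)}{V(\ell)}\,S\lesssim\int_0^\ell k_rVU\dt .
\]
The last step uses that $U/V$ is non-increasing. Both estimates in (b) now follow from \eqref{eq:fubini}. The extension exists because $\omega_U^\sharp(0+)=0$.

(c) For $x$ on the normal segment at $z$ we have $|y-z|\le\delta(x)+|x-y|$. So the proof of (b) applies to $f-f_0$ and to any two points of this segment. Let $x'\to z$.

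(a) We have $V_xV_yQ_\lambda(x,y)\le V(b)^4R^{-d}V(R)^{-2}$, and the integral of the right side in $y$ is $\lesssim\kappa^2$. Together with \eqref{eq:size} for $U=1$, this gives
\begin{equation}\label{eq:res1}
G_\lambda\1(x)\lesssim\kappa\,(\kappa\wedge V_x).
\end{equation}
By \eqref{eq:E} it also gives $V_x\int_DE_\lambda(x,y)V_y\,dy\lesssim S$. If $r\le\ell$, then $S\lesssim\kappa V(r)$, because $\gamma>\overline s$. Assuming $V_x\le V_{x'}$, we obtain for $r\le\ell$
\[
|G_\lambda f(x)-G_\lambda f(x')|\le V_x\,|\wt{G_\lambda f}(x)-\wt{G_\lambda f}(x')|+V(r)\,|\wt{G_\lambda f}(x')|\lesssim\kappa V(r).
\]
For $r>\ell$ the left side is $\lesssim\kappa^2$ by \eqref{eq:res1}. Integrate against $m$ and use \eqref{eq:moments}.
\end{proof}

\begin{thm}\label{t:local}
Let $z\in\partial D$ and $\rho>0$. Let $\mu,\zeta$ be admissible measures which vanish on $B(z,3\rho)$, and put $u=\GP\mu+\PP\zeta$. For $x,x'\in D\cap B(z,\rho)$ and $r=|x-x'|$,
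\begin{equation}\label{eq:loc1}
|\wt u(x)|\le C_\rho\|(\mu,\zeta)\|,\qquad|\wt u(x)-\wt u(x')|\le C_\rho\|(\mu,\zeta)\|\,\Psi^\sharp(r).
\end{equation}
If $\zeta=0$ and $\mu$ is finite, then also
\begin{equation}\label{eq:loc2}
|\wt u(x)-\wt u(x')|\le C_\rho\,|\mu|(D)\,(VT)^\sharp(r).
\end{equation}
\end{thm}

\begin{proof}
For $y\notin B(z,3\rho)$ we have $r\le2\rho\le|x-y|\wedge|x'-y|$. Integrate \eqref{eq:Gpsi}, \eqref{eq:k1} and \eqref{eq:k2} against the data.
\end{proof}

\begin{rem}
Take $\psi$ to be the identity and $U=V$ in Theorem \ref{t:global}(b). This shows that for every eigenfunction $\varphi$ of $L_{|D}$, the quotient $\varphi/V(\delta)$ has modulus $(V^2)^\sharp$. The earlier bound \cite[Theorem 3.1]{BW} has an unspecified H\"older exponent.
\end{rem}

\subsection{Optimality}

\begin{thm}\label{t:sharp}
Let $z\in\partial D$ and $n=n(z)$.
\begin{enumerate}[label=(\alph*)]
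\item For small $r$ we have $\GP\1(z+rn)\asymp T(r)$. Thus Theorem \ref{t:global}(a) is optimal.
\item For every small $r$ there is $f$ with $0\le f\le U(\delta)$ such that $u=\GP f$ satisfies
\[
\liminf_{t\downarrow0}\wt u(z+tn)-\wt u(z+rn)\gtrsim\int_0^r\omega_U(t)\dt .
\]
Thus the integral condition in Theorem \ref{t:global}(b) is necessary. The modulus there is optimal if $\omega_U$ has order less than one, and in particular if $U=1$.
\item Suppose that $\psi$ satisfies (A1) and that $VT$ has order less than one. For every $y\in D$, the function $u=\GP(\cdot,y)$ satisfies
\[
\limsup_{x\to z}\frac{|\wt u(x)-\wt u(z)|}{(VT)(|x-z|)}>0 .
\]
Thus \eqref{eq:loc2} is optimal.
\item Suppose that $\psi$ satisfies (A1), that $\Psi$ has order less than one, and that $\rho$ is small. Then \eqref{eq:loc1} is false if $\Psi^\sharp$ is replaced by any modulus of continuity which is $o(\Psi)$.
\end{enumerate}
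\end{thm}

\begin{proof}
Part (a) is contained in \eqref{eq:Gpsi}.

(b) Take $f=U(\delta)\1_{B(z,\eps r)}$. We use \eqref{eq:Gpsi} and Fatou's lemma, and integrate only over an interior cone with vertex $z$. This gives
\[
\liminf_{t\downarrow0}\wt u(z+tn)\gtrsim\int_0^{\eps r}\omega_U\dt .
\]
On the other hand, \eqref{eq:Gpsi} and the monotonicity of $\Psi/V^2$ give, for $\eps\le1/2$,
\[
\wt u(z+rn)\lesssim\frac{\Psi(r)}{r^dV(r)^2}(\eps r)^dV(\eps r)U(\eps r)\le\eps^d\omega_U(\eps r)\lesssim\eps^d\int_0^{\eps r}\omega_U\dt .
\]
Fix $\eps$ small and use the doubling property of $\omega_U$.

For (c) and (d), we show that $Lu$ oscillates at scale $r$ by more than a better modulus would allow. Fix a small $\rho$. Let $0\le\varphi\in C_c^\infty(B(0,1/4))$ have integral one, and put
\[
\varphi_r(x)=r^{-d}\varphi\Big(\frac{x-z}r-n\Big),\qquad \xi_r=\varphi_r-\varphi_{\eps r}.
\]
The number $\eps$ is fixed in Step 1. Constants may depend on $\rho$, and in Step 2 also on $\eps$.

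\smallskip\textit{Step 1: a lower bound.} Let $u=\GP(\cdot,y)$, where $|y-z|\ge3\rho$ and $\delta(y)\ge r$. We have $G_\lambda(\lambda-L)\xi_r=\xi_r$ and $\xi_r(y)=0$. Therefore
\[
\la u,L\xi_r\ra=\la H,\xi_r\ra,\qquad H=\int\lambda\,G_\lambda(\cdot,y)\,m(d\lambda).
\]
By Lemma \ref{l:res}, $H\asymp\HH(\delta)$ in $D\cap B(z,\rho)$, where
\[
\HH(t)=\int\lambda\kappa^4\,\frac{V(t)}{V(t)+\kappa}\,\frac{V_y}{V_y+\kappa}\,m(d\lambda).
\]
Note that $\lambda\kappa^2\le1$, and that $\lambda\kappa^2\asymp1$ when $\ell\le N/2$.

For $\theta\in(0,1)$, the definition of $m$ and \eqref{eq:count} give
\[
\Psi(\theta r)=\int\frac{m(d\lambda)}{V(\theta r)^{-2}+\lambda}\le2\frac{V(\theta r)^2}{V(r)^2}\Psi(r)+\int_{\{\ell\le r\}}\kappa^2\,m(d\lambda).
\]
The upper scaling exponent of $\psi$ is less than one. So for a small fixed $\theta$, the first term on the right is at most $\Psi(\theta r)/2$. It follows that
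\begin{equation}\label{eq:Hlow}
\HH(r)\gtrsim\int_{\{\ell\le r\}}\kappa^2\,m(d\lambda)\gtrsim\Psi(r).
\end{equation}

Next we split the integral defining $\HH(\eps r)$ at $\ell=\sqrt\eps\,r$. If $\ell>\sqrt\eps\,r$, then
\[
\frac{V(\eps r)}{V(\eps r)+\kappa}\le2\frac{V(\eps r)}{V(\sqrt\eps\,r)}\,\frac{V(r)}{V(r)+\kappa}.
\]
The other part is $\lesssim\Psi(\sqrt\eps\,r)$ by \eqref{eq:moments}. With \eqref{eq:Hlow} we get $\HH(\eps r)\lesssim\eps^c\HH(r)$ for some $c>0$. Hence we can fix $\eps$, independently of $y$ and $r$, so that
\begin{equation}\label{eq:lower}
\la u,L\xi_r\ra\gtrsim\HH(r)\qquad\text{for small }r.
\end{equation}

If $y$ is fixed, \eqref{eq:Hlow} can be improved. The set $\{\ell>N/2\}$ has finite $m$-measure, and $\HH(r)\gtrsim V(r)$. By \eqref{eq:res1} and \eqref{eq:Gpsi},
\begin{equation}\label{eq:Hlow2}
\HH(r)\gtrsim\int\kappa\,(\kappa\wedge V(r))\,m(d\lambda)\gtrsim \GP\1(z+rn)\gtrsim T(r),
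\end{equation}
with a constant depending on $y$.

\smallskip\textit{Step 2: an upper bound.} Let $u\in L^1(D)$. Suppose that $|\wt u-g|\le\omega(|\cdot-z|)$ in $D\cap B(z,\rho)$, with $\omega$ non-decreasing. Since $\xi_r$ has integral zero, \eqref{eq:j} and \eqref{eq:Lsmooth} give
\[
|L\xi_r(x)|\lesssim\frac{r}{(r+|x-z|)^{d+1}V(r+|x-z|)^2},\qquad x\in D.
\]
By Lemma \ref{l:barrier}, $|u-g\Phi|\lesssim V(t)(\omega(t)+|g|t)$ at distance $t<\rho$ from $z$. By the same lemma,
\[
|\la\Phi,L\xi_r\ra|=|\la F_0,\xi_r\ra|\lesssim\int_{\eps r}^r\frac{dt}{V(t)}\lesssim\frac r{V(r)}.
\]
Combining these estimates, we obtain for small $r$
\begin{equation}\label{eq:upper}
V(r)\,|\la u,L\xi_r\ra|\lesssim r|g|+rV(r)\|u\|_{L^1}+r\int_r^\rho\frac{\omega(t)}{t^2}\,dt .
\end{equation}
If $\Omega$ has order less than one and $\omega=o(\Omega)$, then both $r$ and the last term are $o(\Omega(r))$.

\smallskip\textit{Step 3: conclusion.} For (c), take $3\rho<|y-z|$. By \eqref{eq:lower} and \eqref{eq:Hlow2}, the left side of \eqref{eq:upper} is $\gtrsim V(r)T(r)$. This excludes $\omega=o(VT)$.

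For (d), take $y$ with $\delta(y)=r$ and $|y-z|\ge3\rho$, and put $u=\GP(\cdot,y)/V_y$. Its data have norm one. We have $|\wt u(z)|\lesssim1$ and $\|u\|_{L^1}=\GP\1(y)/V(r)\lesssim1/V(r)$. By \eqref{eq:lower} and \eqref{eq:Hlow}, the left side of \eqref{eq:upper} is $\gtrsim\Psi(r)$. This excludes a uniform modulus $\omega=o(\Psi)$.
\end{proof}

For moduli of order one or more, we obtain every H\"older exponent below one. We do not decide the Lipschitz endpoint.

\section{Problems for the interpolated fractional Laplacian}\label{s:frac}

Let $\phi(\lambda)=\lambda^{s}$ and $\psi(\lambda)=\lambda^{\alpha/2}$, where $s=\beta/2$, and put $a=\alpha s$. Then $V(t)$ is a constant multiple of $t^s$, and $\Psi(t)\asymp t^a$. For small $r$, $T(r)\asymp r^{\min(a,s)}$ if $\alpha\ne1$, and $T(r)\asymp r^s\log(1/r)$ if $\alpha=1$. The table in the introduction now follows from Theorems \ref{t:global}, \ref{t:local} and \ref{t:sharp}.

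The first application concerns the range in which the boundary Harnack principle fails. We do not claim that its exponent is optimal.

\begin{cor}\label{c:harm}
Let $\alpha\le1$, $z\in\partial D$ and $\rho>0$. Let $u\in L^\infty(D)$ satisfy $\Lo u=0$ in $D\cap B(z,6\rho)$ in the sense of distributions. Then $u$ has a version with
\[
\|u/\delta^s\|_{C^{a'}(\overline D\cap B(z,\rho))}\le C\|u\|_\infty .
\]
Here $a'=a$ if $\alpha<1$, and $a'<a$ is arbitrary if $\alpha=1$.
\end{cor}

\begin{proof}
Let $\|u\|_\infty=1$. The jump kernel of $\Lo$ is
\[
J(x,y)=c\int_0^\infty p_D(t,x,y)\,t^{-1-\alpha/2}\,dt\lesssim|x-y|^{-d-a}.
\]
Take a smooth $\eta$, equal to $1$ in $B(z,4\rho)$ and supported in $B(z,5\rho)$. Since $a<1$, the function
\[
F(x)=\int_D(\eta(x)-\eta(y))\,u(y)\,J(x,y)\,dy
\]
is bounded. For $\varphi\in C_c^\infty(D)$ we test the equation with $\eta\varphi$ and use the pointwise formula for the operator \cite[Proposition 3.5]{BW}. This shows that $\Lo(\eta u)=F$ in $D$.

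By \cite[Theorem 4.7]{BW}, $h=\eta u-\GP F$ is a bounded solution of $\Lo h=0$ in $D$. Let $\psi^*(\lambda)=\lambda/\psi(\lambda)$. By \cite[Proposition 5.6]{BW} and \cite{Bio}, the function $G_D^{\psi^*}h$ is harmonic for $X$ in $D$. It tends to zero at $\partial D$ by \eqref{eq:Gpsi}, so it vanishes. Since $G_D^{\psi^*}$ is injective on $L^2(D)$, we conclude that $\eta u=\GP F$.

For $x\in B(z,3\rho)$, only points with $|x-y|\ge\rho$ contribute to $F(x)$. By \eqref{eq:heat},
\[
|F(x)|\le C\int_0^1\Big(1\wedge\frac{\delta(x)^s}{\sqrt t}\Big)t^{-\alpha/2}\,dt\le C\delta(x)^{s-(a-a')}.
\]
Apply Theorem \ref{t:global}(b) to $F\1_{B(z,3\rho)}$, and Theorem \ref{t:local} to the rest of $F$.
\end{proof}

The next result refines the estimate $u\asymp\delta^s$ of \cite{BFV} for sublinear equations.

\begin{cor}
Let $0\le p\le1$ and $p>1-\alpha$. Let $u$ be a bounded weak-dual solution of $\Lo u=F(x,u)$ with $\zeta=0$, where $|F(x,t)|\le C|t|^p$. Then $u/\delta^s\in C^{\theta}(\overline D)$ for every $\theta<1$ with $0<\theta\le a-(1-p)s$.
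\end{cor}

\begin{proof}
Suppose that $|u|\le C\delta^{\nu}$ with $0\le\nu\le s$. By \cite[Corollary 4.4]{BW}, the same bound holds with the exponent $\min(s,p\nu+a)$, up to a logarithm when $p\nu+a=s$. Since $p\nu+a-\nu\ge a-(1-p)s>0$, finitely many steps give $|u|\le C\delta^s$. Apply Theorem \ref{t:global}(b) with $U(t)=t^{ps}$.
\end{proof}

Finally, a H\"older continuous boundary datum in \eqref{eq:problem} is attained with H\"older regularity.

\begin{cor}
Let $0<\theta<\min(a,1)$ and $\zeta\in C^\theta(\partial D)$. Then $q=\PP\zeta/\PP\sigma$ belongs to $C^\theta(\overline D)$ and equals $\zeta$ on $\partial D$.
\end{cor}

\begin{proof}
By \eqref{eq:Gpsi}, $\Gamma^\psi(x,w)\asymp|x-w|^{a-2s-d}$ for $w\in\partial D$. Hence $\PP(x,w)/\PP\sigma(x)\lesssim\delta(x)|x-w|^{-d}$, and so $|q(x)-\zeta(w)|\le C|x-w|^\theta$. This settles pairs of points with $r=|x-x'|\ge\delta(x)/2$.

For $r<\delta(x)/2$, the definition of $q$ gives
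\[
(q(x')-q(x))\int_{\partial D}\Gamma^\psi(x',w)\,\sigma(dw)=\int_{\partial D}\big(\Gamma^\psi(x',w)-\Gamma^\psi(x,w)\big)(\zeta(w)-q(x))\,\sigma(dw).
\]
By \eqref{eq:k1} with $\gamma>\theta$, the first factor in the last integrand is at most $C(r/|x-w|)^\theta\,\Gamma^\psi(x',w)$ in absolute value. Thus $|q(x')-q(x)|\le Cr^\theta$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:res}}

For $t\le V(b)^2$ we have $e^{-\lambda t}\asymp1$, and the minimum in \eqref{eq:heat} is its second term. The function $t/((V_x+\sqrt t)(V_y+\sqrt t))$ is increasing and doubling. So the integral over $(0,V(b)^2)$ is $\asymp Q_\lambda(x,y)$. This proves the lower bound.

For $V(b)^2<t\le V(N)^2$, replace $\sqrt t$ by $V(b)$ in the boundary factor of \eqref{eq:heat}. If $b=\ell$, use the second term of the minimum and $e^{-\lambda t}\le e^{1-t/\kappa^2}$. If $b=R$, use the first term and
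\[
\int_{V(R)^2}^{V(N)^2}V^{-1}(\sqrt t)^{-d}\,dt\lesssim R^{-d}V(R)^2,
\]
which holds because $2\overline s<d$. In both cases the contribution is $\lesssim Q_\lambda(x,y)$. The remaining times contribute $\lesssim e^{-\lambda V(N)^2}\lesssim\kappa^4\lesssim Q_\lambda(x,y)$. \qed

\subsection{Proof of Lemma \ref{l:barrier}}

For $z\in\partial D$ put $l_z(y)=(y-z)\cdot n(z)$. Let $(\chi_i)$ be a Whitney partition of unity in $D$, with $\chi_i$ supported in $B(x_i,\delta(x_i)/2)$. Let $z_i\in\partial D$ be a nearest point to $x_i$. Define $\varrho=\sum_i\chi_il_{z_i}$ and $\Phi=V(\varrho)$. Then $\varrho\asymp\delta$ in $D$.

Since $D$ is $C^{1,1}$, we have $|n(z)-n(z')|\lesssim|z-z'|$ and $|l_z(z')|\lesssim|z-z'|^2$ for $z,z'\in\partial D$. We also have $l_z(y)\lesssim|y-z|^2$ for $y\notin D$. It follows that
\begin{gather}
|D^k(\varrho-l_z)(y)|\lesssim|y-z|^2\delta(y)^{-k},\qquad y\in D,\ 0\le k\le3,\label{eq:reg1}\\
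(l_z(y)-C|y-z|^2)^+\le\varrho(y)\le(l_z(y)+C|y-z|^2)^+,\qquad y\in\R^d.\label{eq:reg2}
\end{gather}

Fix $x\in D$. Let $z\in\partial D$ be a nearest point and $t=\delta(x)=l_z(x)$. Put $E=\Phi-V(l_z^+)$. In $B(x,t/2)$ we have
\[
E=(\varrho-l_z)\int_0^1V'\big(l_z+\theta(\varrho-l_z)\big)\,d\theta,
\]
and the argument of $V'$ is $\asymp t$. By \eqref{eq:reg1} and the derivative bounds for $V$,
\begin{equation}\label{eq:near}
|D^kE|\lesssim t^{1-k}V(t)\quad\text{in }B(x,t/2),\qquad 0\le k\le3.
\end{equation}
Near the boundary, $\delta$ and $l_z$ have the same value and gradient at $x$. So the cases $k=0,1$ give the assertions on $\wt\Phi$.

For $\rho\le2N+2$, we use \eqref{eq:reg2} and integrate first in the direction $n(z)$:
\begin{equation}\label{eq:far}
\int_{B(z,\rho)}|E|\lesssim\rho^{d-1}\int_{-\rho}^{\rho}\Big(V\big((\xi+C\rho^2)^+\big)-V\big((\xi-C\rho^2)^+\big)\Big)d\xi\lesssim\rho^{d+1}V(\rho).
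\end{equation}

By (H4) and isotropy, $L\Phi=LE$ near $x$. Let $\eta$ be a cut-off at scale $t$, equal to $1$ in $B(x,t/4)$ and supported in $B(x,t/2)$. Applying \eqref{eq:Lsmooth} and \eqref{eq:near} to $\eta E$ and to its first derivatives, we get
\[
|L(\eta E)(x)|\lesssim t/V(t),\qquad|\nabla L(\eta E)(x)|\lesssim1/V(t).
\]
For $(1-\eta)E$ we sum over dyadic shells, using \eqref{eq:j} and \eqref{eq:far}. Far from $D$ we use the integrability in (H4). This gives
\[
|L((1-\eta)E)(x)|\lesssim1+\int_t^N\frac{d\rho}{V(\rho)}\lesssim1,\qquad
|\nabla L((1-\eta)E)(x)|\lesssim1+\int_t^N\frac{d\rho}{\rho V(\rho)}\lesssim\frac1{V(t)}.
\]
Adding the two parts proves the bounds on $F_0$. \qed

\end{document}
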